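# Sharp Bounds on D-Terms in Supersymmetric Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the vacuum energy can come from $D$-terms in four-dimensional $\mathcal N=1$ theories without Fayet-Iliopoulos terms. For a canonical Kähler potential, every stationary point obeys $V_D\le\frac12\kappa V_F$, where $\kappa$ is an explicit rational number fixed by the weights of the matter representation. The bound is independent of the superpotential and the gauge couplings, and the constant is optimal. For an arbitrary gauge-invariant Kähler potential, a bound with the same uniformity holds on compact regions of field space and along conical ends. In supergravity it suffices to replace $\kappa$ by $\kappa+1$. Small charges do not force $\kappa$ to be small: we construct a renormalizable, anomaly-free $U(1)^r$ theory, with charges no larger than two, in which $V_D/V_F$ approaches $\frac12(2^r-1)$.

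## 1. Introduction

In a weakly coupled supersymmetric theory, the energy density of a vacuum is a sum of two non-negative pieces, $V=V_F+V_D$. They come from the auxiliary fields of the chiral and vector multiplets. These pieces are not independent. The superpotential is invariant under complexified gauge transformations while the potential is not, so a vacuum must balance $V_F$ against $V_D$ along the complexified gauge orbit.

Dumitrescu, Komargodski and Sudano [1] studied this balance in gauged sigma models with a well-defined, gauge-invariant Ferrara-Zumino (FZ) multiplet [2]. They proved the identity

$$V_D=\tfrac12\,g^{\bar j i}\,\partial_iK\,\partial_{\bar j}V_D , \tag{1.1}$$

which shows that $V_D$ has no critical points of positive energy. Setting the $F$-terms to zero as a first approximation, they concluded that $D$-terms cannot exceed $F$-terms by inverse powers of the gauge couplings.

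The identity (1.1) does not give an inequality once $F\neq0$. A simple example shows that something more is needed. Take fields $u\neq0$ and $\chi$, of $U(1)$ charges $1$ and $-2$, with

$$K=|u|^2+|\chi|^2-\xi\log|u|^2,\qquad W=\lambda\chi u^2,\qquad \xi,\lambda>0 . \tag{1.2}$$

The Kähler potential is invariant and single-valued, so (1.1) holds. Nevertheless, there is a stable vacuum at $\chi=0$, $|u|^2=g^2\xi/(g^2+2\lambda^2)$, and it has $V_D/V_F=2\lambda^2/g^2$. This is a Fayet-Iliopoulos (FI) model with the locus $u=0$ removed, and the vacuum approaches the missing locus as $g\to0$. Any proof of a bound must use some property that (1.2) lacks.

Several estimates are known for $F\neq0$. Grégoire, Rattazzi and Scrucca [3] argued that $V_D\lesssim V_F$ when the charges are of order one, and they obtained $V_D/V_F\sim N$ from a charge ratio $N$. Kawamura [4] extended the estimate to non-minimal Kähler potentials and gauge kinetic functions, treating one Cartan generator at a time and using power counting in $K$. In supergravity, $D$ is related to $F$ by formulas which involve the vector boson and gravitino masses [5,6]. For canonical fields and fixed gauge couplings, one can also extract a bound with an unspecified constant from the gradient inequality for moment maps [7].

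In this paper we replace these estimates by inequalities which hold at every stationary point, stable or not:

1. For canonical $K$, any compact gauge group, any superpotential and any gauge kinetic function,
$$V_D\le\tfrac12\,\kappa\,V_F . \tag{1.3}$$
To compute $\kappa$, expand a weight of the matter representation in a basis of weights, add the coefficients, and maximize over all choices. This constant is optimal.

2. In any gauged sigma model satisfying the hypotheses of [1], $V_D/V_F$ is bounded on compact sets, uniformly in the superpotential and the gauge kinetic function. The bound is global if the target has conical ends.

3. In supergravity, $V_D\le\frac12(\kappa+1)V_F$, for any gravitino mass and cosmological constant.

4. With charges of order one, $V_D/V_F$ can grow exponentially with the rank. The rule of thumb of [3,4] therefore fails for large gauge groups.

All of these statements refer to the two-derivative action, in which $K$, $W$ and the gauge kinetic function may already include quantum effects.

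In section 2 we derive an identity for $V_D$ in which the gauge couplings do not appear. In section 3 we use it to prove (1.3) and its optimality. Section 4 treats general Kähler potentials, and section 5 treats supergravity. In section 6 we construct the renormalizable model. Section 7 lists some open problems.

## 2. Gauged Sigma Models

### 2.1. The Scalar Potential

Let a compact connected group $G$, with Lie algebra $\mathfrak g$, act on a Kähler manifold $\mathcal M$ by holomorphic isometries. Each $\eta\in\mathfrak g$ gives a holomorphic Killing vector $X_\eta$ and a real Killing vector $k_\eta=X_\eta+\bar X_\eta$. The moment map $J_\eta$ is smooth and equivariant, and it satisfies

$$\partial_{\bar j}J_\eta=g_{i\bar j}Y^i_\eta,\qquad Y_\eta=iX_\eta . \tag{2.1}$$

If the FZ-multiplet is well-defined and gauge-invariant, then $K$ is invariant and $J_\eta=Y^i_\eta\partial_iK$ [1]. In rigid supersymmetry we will only need the following consequence:

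$$k_\eta(p)=0\quad\Longrightarrow\quad J_\eta(p)=0 . \tag{2.2}$$

The superpotential $W$ is holomorphic and invariant. The gauge kinetic function $f_{ab}$ is holomorphic and covariant, and $h_{ab}={\rm Re}\,f_{ab}$ is positive definite. Both need only be defined near the point under study, so non-perturbative terms with poles or branch cuts elsewhere are allowed. The potential is the sum of

$$V_F=g_{i\bar j}F^i\bar F^{\bar j},\qquad V_D=\tfrac12h^{ab}J_aJ_b=\tfrac12J_D , \tag{2.3}$$

where $F^i=-g^{\bar j i}\partial_{\bar j}\bar W$ and $D^a=h^{ab}J_b$. We regard the value of $D$ at a point as an element of $\mathfrak g$. We also define

$$M(\eta,\zeta)={\rm Re}\;g_{i\bar j}Y^i_\eta\bar Y^{\bar j}_\zeta,\qquad Q_\eta(F)=\partial_i\partial_{\bar j}J_\eta\,F^i\bar F^{\bar j}. \tag{2.4}$$

Up to normalization, $M$ is the vector boson mass matrix. The form $Q_\eta$ measures the charge carried by the $F$-terms.

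### 2.2. An Identity for the $D$-Term Energy

Differentiating $Y^i_\eta\partial_iW=0$ gives $Y_\eta^i\nabla_j\partial_iW=-(\nabla_jY^i_\eta)\partial_iW$. By (2.1), this implies $Y_\eta^i\partial_iV_F=-Q_\eta(F)$. Including $V_D$, we find

$$Y^i_\eta\partial_iV=-Q_\eta(F)+g_{i\bar j}Y^i_\eta\bar Y^{\bar j}_D-\tfrac14\,(Y^i_\eta\partial_if_{ab})D^aD^b . \tag{2.5}$$

Fix a maximal torus $T\subset G$ with Lie algebra $\mathfrak t$. A gauge transformation moves any stationary point to one with $D\in\mathfrak t$. By covariance, the last term in (2.5) is proportional to $f([\eta,D],D)$, so it vanishes for $\eta\in\mathfrak t$. Hence

$$M(\eta,D)=Q_\eta(F)\qquad\text{for all }\eta\in\mathfrak t . \tag{2.6}$$

This sum rule is well known [3–6], and its restriction to the Cartan subalgebra appears in [4].

Solving (2.6) for $D$ would require inverting $M$, which can be arbitrarily close to degenerate. Instead, we look for $\tau\in\mathfrak t$ such that

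$$M(\eta,\tau)=J_\eta\qquad\text{for all }\eta\in\mathfrak t . \tag{2.7}$$

The null vectors of $M$ are the $\eta$ with $k_\eta=0$, so (2.2) guarantees that a solution exists. Setting $\eta=D$ in (2.7) and $\eta=\tau$ in (2.6) gives

$$2V_D=Q_\tau(F). \tag{2.8}$$

Equation (2.7) contains neither $W$ nor $f_{ab}$. Bounding $V_D/V_F$ has thus been reduced to bounding $\tau$, which is a problem about the geometry of $\mathcal M$ alone.

When $K$ is invariant, $Y_\tau$ is the projection of the gradient of $K$ onto the real span of the $Y_\eta$, $\eta\in\mathfrak t$. The identity (1.1) uses the full gradient. Acting on $V_F$, the full gradient produces uncontrolled second derivatives of $W$, and the projection removes them.

## 3. Canonical Kähler Potential

### 3.1. The Bound

Let the chiral fields span a unitary representation $R$ of $G$, with $K=\sum_i|\phi^i|^2$ and no FI-term. Choose the $\phi^i$ to have definite weights $q_i\in\mathfrak t^*$, and write $B_i=|\phi^i|^2$. For $\eta,\zeta\in\mathfrak t$,

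$$J_\eta=\sum_iB_i\,q_i\!\cdot\!\eta,\qquad M(\eta,\zeta)=\sum_iB_i\,(q_i\!\cdot\!\eta)(q_i\!\cdot\!\zeta),\qquad Q_\eta(F)=\sum_i|F^i|^2\,q_i\!\cdot\!\eta . \tag{3.1}$$

Directions in $\mathfrak t$ which act trivially drop out of (3.1). We may therefore assume that the weights span $\mathfrak t^*$, whose dimension we call $r$.

For every set $I$ of $r$ linearly independent weights, define $\tau_I\in\mathfrak t$ by $q_j\cdot\tau_I=1$ for all $j\in I$. If $q_i=\sum_{j\in I}c_jq_j$, then $q_i\cdot\tau_I=\sum_jc_j$. Let

$$\kappa=\max_{I,\,i}\;q_i\cdot\tau_I\;\ge1 . \tag{3.2}$$

This number does not depend on the normalization of the generators or on the multiplicities of the weights.

We will now prove the first theorem: *for every $W$ and $f_{ab}$, every stationary point satisfies $V_D\le\frac12\kappa V_F$.*

Suppose first that all $B_i>0$. Let $\mathbf q$ be the matrix whose rows are the weights, and let $\mathbf B={\rm diag}(B_i)$. Equation (2.7) reads $\mathbf q^T\mathbf B\mathbf q\,\tau=\mathbf q^T\mathbf B\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$. Let $\mathbf q^{(a)}$ be $\mathbf q$ with its $a$-th column replaced by $\mathbf 1$. Cramer's rule and the Cauchy-Binet formula give

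$$\tau^a=\frac{\det(\mathbf q^T\mathbf B\mathbf q^{(a)})}{\det(\mathbf q^T\mathbf B\mathbf q)}=\frac{\sum_I w_I\,\tau_I^a}{\sum_I w_I},\qquad w_I=(\det\mathbf q_I)^2\prod_{j\in I}B_j . \tag{3.3}$$

Here $\mathbf q_I$ consists of the rows in $I$, and we used $\det\mathbf q^{(a)}_I=\tau_I^a\det\mathbf q_I$. Thus $\tau$ lies in the convex hull of the $\tau_I$. This is a classical property of weighted least squares [8].

If some $B_i$ vanish, replace every $B_i$ by $B_i+\delta$ and let $\delta\to0$. The convex hull is compact, so a subsequence of solutions converges to a solution of (2.7) in the hull. In either case $q_i\cdot\tau\le\kappa$ for all $i$, and (2.8) gives

$$2V_D=\sum_i(q_i\cdot\tau)\,|F^i|^2\le\kappa V_F . \tag{3.4}$$

The proof allows any hierarchy among the vevs and the gauge couplings. It therefore applies to dynamical models whose vacua lie at large field values, where $K$ is canonical, including the limits of the 3-2 and 4-1 models studied in [1].

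### 3.2. Values of $\kappa$

For $G=U(1)$, $\kappa$ is the largest ratio of two charges of equal sign. This is the scaling found in [3]. For $SU(N)$ with fundamentals and anti-fundamentals, the weights are $\pm e_i$ with $\sum_ie_i=0$, so $\kappa=N-1$.

For a product of $U(N)$, $SO(N)$ and $Sp(N)$ factors of total rank $r$, with matter carrying one or two vector indices, we have

$$V_D\le r\,V_F . \tag{3.5}$$

To see this, note that the non-zero weights are of the form $\pm e_i\pm e_j$, $\pm e_i$ or $\pm2e_i$. Put $x_i=e_i\cdot\tau_I$, and join $i$ to $j$ whenever a weight $\pm e_i\pm e_j$ belongs to $I$. Along an edge, $|x_i|$ changes by at most one. For each connected component there are three possibilities:

- It carries a weight $\pm e_i$ or $\pm2e_i$ of $I$. Then $|x_i|\le1$ at that vertex.
- It contains a cycle of length $\ell$. Eliminating variables around the cycle gives $|x_i|\le\ell/2$ on it.
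- Neither occurs. Then we can set one $x_i$ to zero without changing any $q\cdot\tau_I$.

In all cases $|x_i|\le r$ throughout the component, so $\kappa\le2r$.

For general integer weights with entries bounded by $q$, Cramer's rule and Hadamard's inequality give $\kappa\le r(q\sqrt r)^r$. Such growth does occur. Alon and Vu [9] showed that the inverse of an $r\times r$ matrix of zeros and ones can have an entry of size $r^{(1/2+o(1))r}$. Take as $U(1)^r$ charges the rows of such a matrix, the unit vectors, and their negatives. Since the signs of the basis vectors can be chosen freely, $\kappa$ is at least as large as that entry.

### 3.3. Optimality

We first show that *for every abelian theory with $\kappa>1$, there are a superpotential and constant gauge couplings for which a strict local minimum, modulo gauge transformations, has $V_D=\frac12\kappa V_F$.*

Let the maximum in (3.2) be attained by a basis $I$ and a field $\phi^0$. Since $\kappa>1$, this field is not in $I$. For $k\notin I$, write $q_k=\sum_{j\in I}c_{kj}q_j$. Put $c_j=c_{0j}$, so that $\sum_jc_j=\kappa$. Near the point $\phi^j=1$, $\phi^k=0$, define

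$$y_k=\phi^k\prod_{j\in I}(\phi^j)^{-c_{kj}},\qquad W=y_0+\frac m2\sum_{k\ne0}y_k^2 . \tag{3.6}$$

Like a gaugino condensate, this $W$ may involve fractional powers.

Allowing for kinetic mixing, $H_{jl}=q_j\,h^{-1}q_l$ can be any positive matrix. We take $H=cc^T/\kappa+L\,\Pi$, where $L>0$ and $\Pi$ is the orthogonal projector with kernel spanned by $\mathbf 1$. Then $H\mathbf 1=c$. On the locus $\phi^k=0$,

$$V=\prod_{j\in I}B_j^{-c_j}+\tfrac12B^THB . \tag{3.7}$$

This is stationary at $B=\mathbf 1$, where $V_F=1$ and $V_D=\kappa/2$. Its Hessian is $cc^T+{\rm diag}(c)+H$. Evaluated on $\mathbf 1$, the Hessian gives $\kappa^2+2\kappa>0$, so it is positive definite for large $L$.

The potential has no terms linear in the $\phi^k$. Since $q_j\cdot D=c_j$, the squared mass of $\phi^0$ is $2\sum_jc_j^2>0$. The other $\phi^k$ have squared masses $m^2+q_k\cdot D$, which are positive for large $m$. This proves the claim.

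Next we show that *for any $G$ and any faithful representation $R$, the constant in (1.3) cannot be lowered once there are enough flavors.* Here we use the freedom to choose a field-dependent $f_{ab}$, and we do not require stability.

Let $v_1,\dots,v_n$ be an orthonormal weight basis of $R$. Let $I$ and the basis vector $v_0$ attain (3.2). Consider the point

$$\phi=(b_1v_1,\dots,b_nv_n,0)\in R^{\oplus(n+1)}, \tag{3.8}$$

with $b_j=1$ for $j\in I$ and $b_j=\delta$ otherwise. The vectors $Y_a(\phi)$ are linearly independent over $\mathbb C$. We may therefore prescribe $W$ and $f$ on the affine slice orthogonal to them, and extend locally by complexified gauge transformations.

Define $D\in\mathfrak t$ by $M(\eta,D)=q_0\cdot\eta$ for $\eta\in\mathfrak t$. Then $J_D=q_0\cdot\tau$, which tends to $\kappa$ as $\delta\to0$. Since $J_D>0$ for small $\delta$, there is a real positive matrix $h$ with $h_{ab}D^b=J_a$. Choose orthonormal coordinates $z_k$ on the slice, with $z_0$ along $v_0$ in the last flavor. On the slice, set $f=h$ and $W=z_0(1+\sum_k\alpha_kz_k)$.

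For $\eta\in\mathfrak t$, the derivative (2.5) vanishes by the choice of $D$. For $\eta$ along a root direction, all three terms vanish separately. The first two do so because each flavor contains a single weight vector. The third is proportional to $J_{[\eta,D]}=0$. Along the slice, $\partial V_F/\partial z_k=(1+\delta_{k0})\alpha_k$, and the $\alpha_k$ can be chosen to cancel $\partial V_D/\partial z_k$. We obtain a stationary point with $2V_D/V_F=J_D\to\kappa$.

## 4. General Kähler Potentials

### 4.1. Compact Regions of Field Space

Our second theorem is the following: *if (2.2) holds, then for every compact $\Omega\subset\mathcal M$ there is a constant $\kappa_\Omega$, independent of $W$ and $f_{ab}$, such that every stationary point in $\Omega$ satisfies*

$$V_D\le\tfrac12\kappa_\Omega V_F . \tag{4.1}$$

We may take $\Omega$ to be $G$-invariant. On $\Omega$ we have $|Q_\eta(F)|\le C|\eta|V_F$. By (2.8) and compactness, it is enough to show that (2.7) has a uniformly bounded solution near each point $p_0$. The difficulty is that the rank of $M$ jumps. Below, $C$ and $c$ denote positive constants which are uniform near $p_0$.

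*Step 1: local coordinates.* Write $\mathfrak t=\mathfrak t_0\oplus\mathfrak t_1$, where $\mathfrak t_0$ is the stabilizer of $p_0$. The exponential map of an invariant metric gives smooth coordinates $(w,z_1,\dots,z_n)$ on a ball around $p_0$ in which $\mathfrak t_0$ acts linearly. It fixes the real coordinates $w$ and rotates each complex coordinate $z_i$ with a non-zero weight $q_i$.

For $\eta_1\in\mathfrak t_1$, the vector $k_{\eta_1}(p_0)$ is $\mathfrak t_0$-invariant, so it points along $w$. It is non-zero unless $\eta_1=0$. Now take $\eta=\eta_0+\eta_1$. On a small ball, the $w$-component of $k_\eta$ has length at least $c|\eta_1|$, and its $z_i$-component is $i(q_i\cdot\eta_0)z_i+O(|\eta_1|)$. It follows that

$$M(\eta,\eta)\ge c\Big(|\eta_1|^2+\sum_i(q_i\cdot\eta_0)^2|z_i|^2\Big). \tag{4.2}$$

*Step 2: an adapted basis.* Fix a point $p$ of the ball. Go through its non-zero coordinates $z_i$ in order of decreasing modulus, and keep an index whenever its weight is independent of those already kept. Call the resulting indices $j_1,\dots,j_s$, and set $\epsilon_a=|z_{j_a}|$.

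Choose $\eta_a\in\mathfrak t_0$ with $q_{j_b}\cdot\eta_a=\delta_{ab}$. There are finitely many possible index sets, so the $\eta_a$ can be taken from a fixed finite list. Append a fixed basis of $\mathfrak t_1$, and assign $\epsilon_a=1$ to its elements.

The $\eta_a$ span $\mathfrak t$ together with the elements of $\mathfrak t_0$ that are annihilated by all the $q_{j_a}$. The latter have $k_\eta(p)=0$, so both sides of (2.7) vanish for them. Writing $M_{ab}=M(\eta_a,\eta_b)$ and $J_a=J_{\eta_a}$, we only have to solve $\sum_bM_{ab}\tau^b=J_a$. By (4.2),

$$(M_{ab})\ge c\;{\rm diag}(\epsilon_a^2). \tag{4.3}$$

*Step 3: size of the rows.* We claim that

$$|J_a|\le C\epsilon_a^2,\qquad|M_{ab}|\le C\epsilon_a^2\quad\text{for all }a,b . \tag{4.4}$$

This is immediate for $\eta_a\in\mathfrak t_1$, so let $\eta_a\in\mathfrak t_0$. If $|z_i|>\epsilon_a$, then $q_i$ is a combination of weights kept before $q_{j_a}$, and hence $q_i\cdot\eta_a=0$. Therefore $p$ lies within a distance $\sqrt n\,\epsilon_a$ of the linear subspace $L_a$ fixed by $\eta_a$.

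Let $u$ be either of the functions $J_a$ and $M_{ab}$. It vanishes on $L_a$, by (2.2) in the first case and by definition in the second. It is also invariant under the rotation generated by $\eta_a$. This rotation fixes no normal direction, so $du$ vanishes on $L_a$ too. Taylor's theorem now gives (4.4).

*Step 4: inversion.* Put $N_{ab}=M_{ab}/\epsilon_a^2$. The equation for $\tau$ becomes $\sum_bN_{ab}\tau^b=J_a/\epsilon_a^2$. By (4.4), the entries of $N$ and the right-hand side are bounded. By (4.3),

$$\det N=\frac{\det M}{\prod_a\epsilon_a^2}$$

is bounded below. Cramer's rule then bounds $\tau$, which completes the proof.

Setting $F=0$ in (4.1) recovers the result of [1], and extends it to field-dependent gauge couplings.

The gauge kinetic function of a low-energy theory may also shift in order to match an anomaly. The last term of (2.5) then becomes $-\frac14\mathcal A(\eta,D,D)$, with $\mathcal A$ a constant tensor, and the right-hand side of (2.8) gains the term $\frac14{\rm Re}\,\mathcal A(\tau,D,D)$. Since $|D|^2\le2\|h^{-1}\|V_D$, this only multiplies the bounds (1.3) and (4.1) by $1+O(\|h^{-1}\|)$ at weak coupling.

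### 4.2. Vacua at Large Field Values

When a weak gauging stabilizes a runaway, the vacuum leaves every compact set as $g\to0$. To cover this case, note two features of the proof. First, for a fixed group action, $\kappa_\Omega$ depends only on a lower bound for the metric and on the $C^2$ norms of the metric and of $J$ near $\Omega$. Second, $\tau$ and $Q_\tau(F)/V_F$ are unchanged if the metric and $J$ are multiplied by a common constant.

We say that $\mathcal M$ has *conical ends* if two conditions hold:

1. Outside a compact set, $\mathcal M$ is equivariantly diffeomorphic to $(1,\infty)\times\Sigma$, with $\Sigma$ a compact manifold.
2. Pull back the metric and $J$ to $[\frac12,4]\times\Sigma$ by the dilation $s\mapsto\rho s$, and divide both by a suitable number $Z(\rho)$. As $\rho\to\infty$, they stay bounded in $C^2$ and the metric stays uniformly positive.

This allows for any Kähler potential that approaches that of a cone with smooth base, up to a slowly running wavefunction factor.

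Applying section 4.1 to $[1,2]\times\Sigma$ gives a constant which is independent of $\rho$. Hence, *if (2.2) holds and $\mathcal M$ has conical ends, then (4.1) holds on all of $\mathcal M$ with a single constant.* No choice of superpotential or gauge couplings can then produce parametrically large $D$-terms.

### 4.3. Necessity of the Assumptions

The example (1.2) shows that some condition on the ends of $\mathcal M$ is required for a global bound.

Condition (2.2) is necessary even for the bound on compact sets, provided that $G$ is abelian or $J$ is proper. Suppose that $k_\eta(p)=0$ and $J_\eta(p)>0$, and take $W=0$.

If $G$ is abelian, choose a constant positive $h$ with $h_{ab}\eta^b=J_a(p)$. Then $D=\eta$ at $p$, so $p$ is stationary by (2.1).

If $J$ is proper, choose any constant invariant $h$. On the component of $\{k_\eta=0\}$ through $p$, the function $J_\eta$ is a non-zero constant, so $V_D$ attains a positive minimum there. The gradient of $V_D$ is invariant under the flow of $k_\eta$ and is therefore tangent to this component. The minimum is thus a stationary point on $\mathcal M$.

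In both cases we find a stationary point with $V_F=0<V_D$. For these theories, (2.2) is exactly the condition for $D$-terms to be bounded by $F$-terms on compact sets.

## 5. Supergravity

Let $K$ and $W$ be invariant, and set the reduced Planck mass to one. The potential is $V=V_F-3m^2+V_D$. Here $m=e^{K/2}|W|$ is the gravitino mass, and $V_F$ is still given by (2.3), now with $F^i=-e^{K/2}g^{\bar ji}\,\overline{\mathcal D_jW}$.

Gauge invariance gives $Y^i_\eta\mathcal D_iW=J_\eta W$. Differentiating as in section 2.2, we find

$$Y_\eta^i\partial_i\,m^2=J_\eta m^2,\qquad Y^i_\eta\partial_iV_F=-Q_\eta(F)+J_\eta(V_F+2m^2). \tag{5.1}$$

The sum rule (2.6) is replaced by the known relation [5,6]

$$M(\eta,D)=Q_\eta(F)+J_\eta(m^2-V_F). \tag{5.2}$$

We again set $\eta=\tau$. By (2.7), $J_\tau=M(\tau,\tau)\ge0$. The Cauchy-Schwarz inequality then gives

$$m^2J_\tau^2=e^K|Y^i_\tau\mathcal D_iW|^2\le M(\tau,\tau)\,V_F=J_\tau V_F ,$$

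so that $0\le m^2J_\tau\le V_F$. Combining this with $Q_\tau(F)\le\kappa V_F$, we conclude that every stationary point obeys

$$2V_D\le\begin{cases}\kappa V_F,&V_F\ge m^2,\\[3pt] \left(\kappa+1-V_F/m^2\right)V_F,&V_F<m^2 .\end{cases} \tag{5.3}$$

Here $\kappa$ is (3.2) for canonical $K$, and it is the constant $\kappa_\Omega$ of section 4 in general.

In a Minkowski or de Sitter vacuum, $V_F+V_D\ge3m^2$. It follows that

$$V_F\ge\frac{6\,m^2}{\kappa+3}. \tag{5.4}$$

This limits $D$-term uplifting for all values of the vector boson masses.

The extra term in (5.3) cannot be dropped. Consider the classical theory of one canonical field of unit charge, with constant $W$. It has $\kappa=1$ and $V_F=m^2B$, where $B=|\phi|^2$. There is an anti-de Sitter vacuum at $g^2B=m^2(2-B)$, for which $2V_D/V_F=2-B$. This saturates (5.3) whenever $B\le1$.

## 6. A Renormalizable Model with Exponentially Large $D$-Terms

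The superpotentials of section 3.3 are not polynomial, and anomalies played no role there. We now show that a renormalizable, anomaly-free theory can come arbitrarily close to saturating (1.3), with $\kappa$ exponentially large. As in [1,3,10], a runaway is stabilized by $D$-terms. The charges follow a clockwork pattern [11].

### 6.1. The Model

The gauge group is $U(1)^r$, with a common coupling $g$, no kinetic mixing and no FI-terms. The Kähler potential is canonical. Let $e_1,\dots,e_r$ be the unit charge vectors, and put $e_0=0$. For $k=1,\dots,r$, the fields are

| field | $a_k$ | $b_k$ | $S_k$ | $\chi$ |
|---|---|---|---|---|
| charge | $e_k-2e_{k-1}$ | $-e_k$ | $2e_{k-1}$ | $e_r$ |

together with oppositely charged partners $\tilde a_k,\tilde b_k,\tilde S_k,\tilde\chi$ and singlets $Z_0,\dots,Z_r$. The spectrum is vector-like, so there are no anomalies. The superpotential is

$$\begin{aligned}W={}&\sum_{k=1}^r\Big[S_k\big(\varepsilon a_kb_k-b_{k-1}^2\big)+\tilde S_k\big(\tilde a_k\tilde b_k-\tilde b_{k-1}^2\big)+Z_k\big(b_k\tilde b_k-\varepsilon^2v^2\big)\Big]\\&+Z_0\,\tilde\chi\,\tilde b_r+\mu\,\chi\,b_r .\end{aligned} \tag{6.1}$$

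Here $b_0=\tilde b_0=\varepsilon v$ are constants and $\mu=gv/\varepsilon$. We use units in which $v=1$. The $F$-term equations of $Z_r$ and $\chi$ are incompatible, so supersymmetry is broken.

To compute $\kappa$, put $x_k=e_k\cdot\tau_I$. The weights $\pm(e_k-2e_{k-1})$ with $k\ge2$ that belong to $I$ link the sites $1,\dots,r$ into intervals. Each interval carries exactly one further weight of $I$, which is supported on a single site, and $|x_k|\le1$ at that site. Moving to the left preserves this bound. Moving to the right gives $|x_k|\le2|x_{k-1}|+1$. Hence $|x_k|\le2^k-1$.

The weights $\pm2e_k$ occur only for $k<r$. A link $\pm(e_k-2e_{k-1})$ outside $I$ ends on the left endpoint of an interval, so it contributes at most $1+2(2^{k-1}-1)$. No weight therefore gives more than $2^r-1$. This value is attained, since

$$e_r=\sum_kc_k\,q(a_k),\qquad c_k=2^{r-k},\qquad\kappa=\sum_kc_k=2^r-1 . \tag{6.2}$$

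### 6.2. The Vacuum

We will show that *for fixed $r$, small $\varepsilon$, and then sufficiently small $g$, the model has a strict local minimum, modulo gauge transformations, with*

$$\lim_{g\to0}\frac{V_D}{V_F}=\frac{2^r-1}{2}+O(\varepsilon^2). \tag{6.3}$$

Denote the fields $S_k,\tilde S_k,Z_k,Z_0$ collectively by $S_A$, and write $W=\sum_AS_AP_A+\mu\chi b_r$. An $R$-symmetry under which only $S_A$ and $\chi$ are charged allows us to set these fields to zero. The potential becomes

$$V=\sum_A|P_A|^2+g^2U,\qquad U=\frac{|b_r|^2}{\varepsilon^2}+\frac12|J|^2 . \tag{6.4}$$

The equations $P_A=0$ are solved by arbitrary non-zero $a_k$, with

$$b_k=\varepsilon\beta_k,\qquad\tilde b_k=\frac{\varepsilon}{\beta_k},\qquad\tilde a_k=\frac{\varepsilon}{a_k},\qquad\tilde\chi=0,\qquad\beta_k=\prod_{l\le k}a_l^{-2^{k-l}} . \tag{6.5}$$

On this locus, the Jacobian of the $P_A$ with respect to $(b_k,\tilde b_k,\tilde a_k,\tilde\chi)$ is triangular with non-zero diagonal. We can therefore use $(a_k,P_A)$ as local coordinates. We fix the gauge by taking $a_k>0$, and write $B_k=a_k^2$.

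On (6.5) we have $U=U_0+O(\varepsilon^2)$, where

$$U_0=\prod_kB_k^{-c_k}+\frac12\Big|\sum_kB_k\,q(a_k)\Big|^2 . \tag{6.6}$$

The first term is convex, and the second has a positive definite Hessian. Their sum diverges at the boundary of the positive orthant and at infinity. Hence $U_0$ has a unique, non-degenerate minimum, at which

$$B_k\;q(a_k)\cdot J=c_k|\beta_r|^2 . \tag{6.7}$$

Summing over $k$ gives $|J|^2=\kappa|\beta_r|^2$. The ratio of the second term in (6.6) to the first is therefore $\kappa/2$. For small $\varepsilon$, the minimum persists and this ratio changes by $O(\varepsilon^2)$.

Now fix $\varepsilon$ and put $P_A=g^2p_A$. The stationarity conditions of (6.4) become

$$\frac{\partial U}{\partial B_k}=0,\qquad\bar p_A+\frac{\partial U}{\partial P_A}=0 .$$

At $g=0$ they have a non-degenerate solution, which extends to small $g$ by the implicit function theorem. The Hessian of $V$ has a positive block of order one in the $P_A$, a positive block of order $g^2$ in the $B_k$, and mixing of order $g^2$. It is therefore positive definite for small $g$. Since $\sum_A|P_A|^2=O(g^4)$ is negligible compared with $g^2U$, we obtain (6.3).

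It remains to check the fields $S_A$ and $\chi$. By the $R$-symmetry they do not mix with the others, and their mass terms are

$$\Big|\sum_AS_A\,dP_A+\mu\chi\,db_r\Big|^2+\sum_A(q_A\cdot D)|S_A|^2+(e_r\cdot D)|\chi|^2 . \tag{6.8}$$

The one-forms $dP_A$ and $db_r$ are linearly independent, because $b_r$ varies along (6.5). The first term is thus at least $c\sum_A|S_A|^2$, with $c>0$ independent of $g$. It dominates the second term, since $D=g^2J$. Finally, (6.2) and (6.7) imply $e_r\cdot D>0$ for small $\varepsilon$ and $g$. Hence (6.8) is positive definite, and the vacuum is locally stable.

Rescaling $W$ and $g$ by a common factor only rescales $V$, so all couplings can be made weak. The enhancement does not rely on a large ratio of charges. It does rely on a hierarchy of vevs, and the required smallness of $\varepsilon$ and $g$ depends on $r$.

## 7. Open Problems

- For a non-abelian group, we proved optimality using extra flavors and a field-dependent gauge kinetic function. For a given representation with constant couplings, or for stable vacua only, the best constant may be smaller than $\kappa$. We have not determined it.

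- The model of section 6 breaks supersymmetry at tree level, and we have only shown that its vacuum is a local minimum. It would be interesting to find a dynamical model with small charges and exponentially large $V_D/V_F$. In the calculable large-field regime, (3.5) rules this out for quivers built from $U(N)$, $SO(N)$ and $Sp(N)$ factors. That argument does not cover chains of $SU(N)$ factors.

- Section 4 assumes a smooth target. Extending it to singular moduli spaces requires control of $K$ near the singularities.

- If all squared gauge couplings are multiplied by $s$ at fixed $W$, then $dV/d\log s=V_D$ along a smooth branch of vacua. The bound (1.3) is then equivalent to $d\log V/d\log s\le\kappa/(\kappa+2)$. This form does not refer to auxiliary fields, and one may ask whether a version of it holds in theories with no weakly coupled description.
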